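\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\transfer}{\mathfrak{T}}
\newcommand{\absdet}{|\cdot|}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\simil}{sim}

\begin{document}
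\title[Constant terms and functoriality]{Constant terms and global functoriality for non-generic cuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter proof of the theorem of Cai, Friedberg and Kaplan that every cuspidal representation of a split symplectic, special orthogonal or general spin group has a weak transfer to the natural general linear group. Like theirs, it starts from the Converse Theorem and the previously known functional equation, and must show that the twisted $L$-functions are entire. We deduce this from the constant term of a cuspidal Eisenstein series. The only local fact needed is that a normalized intertwining operator has no zeros in $\Real(s)\geq1/2$. No zeta integral is analyzed, and no Speh representation appears.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a number field $F$ and write $\A$ for its adeles. Let $G$ be one of the split groups $\Sp_c$, $\SO_c$ or $\GSpin_c$ with $c\geq2$, and let $r_G:\widehat{G}\to\GL_N(\C)$ be the standard representation of its dual group. Functoriality predicts that automorphic representations of $G(\A)$ transfer along $r_G$ to $\GL_N(\A)$. For symplectic and orthogonal groups this is part of Arthur's classification \cite{A13}; see Shin \cite{Shin} for the weak transfer alone. That route passes through the stabilization of the ordinary and twisted trace formulas. The weighted fundamental lemmas it still lacked are the subject of the recent preprint \cite{HD}.

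Cai, Friedberg and Kaplan \cite{CFK24} proved the following theorem without the trace formula. The purpose of this paper is to give a simpler proof of it.

\begin{theorem}\label{thm:main}
Every irreducible cuspidal automorphic representation $\pi$ of $G(\A)$ admits a weak functorial transfer to $\GL_N(\A)$. The transfer can be chosen so that its component at each infinite place $\nu$ is the local transfer of $\pi_\nu$.
\end{theorem}

For globally generic $\pi$ the theorem is due to Cogdell, Kim, Piatetski-Shapiro and Shahidi \cite{CKPS01,CKPS04}, and to Asgari and Shahidi \cite{AS} for general spin groups. These works and \cite{CFK24} all apply the Converse Theorem. One must show, for suitably ramified cuspidal representations $\tau$ of $\GL_k(\A)$, that the completed $L$-function $L(s,\pi\times\tau)$ has a functional equation, is entire, and is bounded in vertical strips.

For arbitrary $\pi$, the generalized doubling method \cite{CFGK,CFK22} gives the local factors and the functional equation. It also shows that boundedness follows from the absence of poles. The problem solved in \cite{CFK24} is to exclude the poles, and the solution there has two parts. Locally, the poles of the $L$-factors are produced by doubling integrals. This takes a chain of reductions, archimedean estimates, and the theory of a new family of integrals for general linear groups \cite[\S~3.6, Appendix~A]{CFK24}. Globally, an Eisenstein series induced from a generalized Speh representation is shown to be holomorphic, by an induction which involves the residual spectrum \cite[\S~4.2]{CFK24}.

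We replace both parts by the next result, whose statement and proof do not involve the doubling method. Here $\transfer(\pi_\nu)$ is the unramified or archimedean transfer of $\pi_\nu$, and $\chi_\pi$ is the Hecke character defined in \S~\ref{sec:groups}, which is trivial unless $G=\GSpin_c$.

\begin{theorem}\label{thm:hol}
Assume that $G$ is not a torus. Let $\pi$ and $\tau$ be irreducible unitary cuspidal automorphic representations of $G(\A)$ and $\GL_k(\A)$ such that
\begin{equation}\label{eq:nsd}
\absdet^{it}\tau\not\cong\chi_\pi\tau^\vee\qquad\text{for all }t\in\R.
\end{equation}
Let $S$ be a finite set of finite places containing those where $\pi$ is ramified. Then
\[
\prod_{\nu\notin S}L(s,\tau_\nu\times\transfer(\pi_\nu)^\vee)
\]
continues meromorphically to $\C$ and has no poles in $\Real(s)\geq1/2$.
\end{theorem}

The product includes the infinite places, and the places outside $S$ where $\tau$ is ramified. These are the places which cause the difficulty.

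The proof uses the group $H$ of the same type as $G$ which has $\GL_k\times G$ as a Levi subgroup. By Langlands \cite{L71}, the constant term of the Eisenstein series induced from $\absdet^s\tau\otimes\pi$ contains the quotient of the values of our $L$-function at $s$ and $s+1$. This holds whether or not $\pi$ is generic. Under \eqref{eq:nsd} the constant term is holomorphic in $\Real(s)>0$. The quotient is therefore holomorphic wherever the remaining factors have no zeros.

This global strategy is Kim's \cite{Kim}; see also \cite[\S~2]{KS} and \cite{CKPS01}. In those works one shows that the normalized local intertwining operators are holomorphic and nonzero in $\Real(s)\geq1/2$. Holomorphy rests on bounds for the exponents of $\pi_\nu$, which fail for non-generic representations, and non-vanishing is then deduced from holomorphy, following Zhang \cite{Z}. But a pole of a local operator does no harm to the argument. Only zeros matter, and they can be excluded with no condition on the exponents of $\pi_\nu$ (Theorem~\ref{thm:local}). To do so we pass to the standard module, as in Arthur \cite[\S~2]{A89}, and reorder its general linear blocks. The use of the cocycle relation to prove non-vanishing is borrowed from \cite{MW89,Z}. Our contribution is to observe that these devices apply to non-generic representations, and that they supply exactly what is missing from \cite{CFK22}.

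The results of \cite{CFK22} remain a substantial prerequisite, as they are in \cite{CFK24}. Those we need are stated as Theorems~\ref{thm:factors} and \ref{thm:fe}; neither says anything about the location of global poles. Our other inputs are the Converse Theorem and standard facts about the Langlands classification, intertwining operators and Rankin--Selberg $L$-functions. We neither use nor recover the theorems of \cite{CFK24} on local integrals and on Eisenstein series, which have an interest of their own.

\tableofcontents

\section{The groups}\label{sec:groups}

Each split reductive group below comes with a split maximal torus and a Borel subgroup, and all parabolic subgroups contain this torus. For a parabolic subgroup $Q$ we write $Q=M_Q\ltimes U_Q$, where $M_Q$ contains the torus, and $Q^-=M_Q\ltimes U_Q^-$ for its opposite.

Let $\mathcal{G}_c$ run through one of the split families $\Sp_c$ ($c$ even), $\SO_c$ or $\GSpin_c$, and put $n=\lfloor c/2\rfloor$. In the first two families the character lattice of the torus has the usual basis $e_1,\ldots,e_n$. For $\GSpin_c$ we use the root datum of \cite{AS}. There is one more basis vector $e_0$, the roots are those of $\SO_c$, and in the dual basis
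\[
(e_i-e_j)^\vee=e_i^\vee-e_j^\vee,\qquad (e_i+e_j)^\vee=e_i^\vee+e_j^\vee-e_0^\vee,
\]
while for odd $c$ the coroot of $e_i$ is $2e_i^\vee-e_0^\vee$. Thus $e_0^\vee$ is a central cocharacter, and $\Upsilon=2e_0+e_1+\ldots+e_n$ is a character of $\GSpin_c$. Both $\GSpin_0$ and $\GSpin_1$ equal $\GL_1$. In the other two families we set $e_0^\vee=0$. For an irreducible representation $\pi$ of $\mathcal{G}_c$, local or global, $\chi_\pi$ is the composite of its central character with $e_0^\vee$.

Let $G=\mathcal{G}_c$ with $c\geq2$. The dual groups of $\Sp_{2n}$, $\SO_{2n}$, $\SO_{2n+1}$, $\GSpin_{2n}$ and $\GSpin_{2n+1}$ are the complex groups $\SO_{2n+1}$, $\SO_{2n}$, $\Sp_{2n}$, $\GSO_{2n}$ and $\GSp_{2n}$. The weights of $r_G$ are $e_i^\vee$ and $e_0^\vee-e_i^\vee$ for $1\leq i\leq n$, together with $0$ if $G=\Sp_c$. So $N=2n+1$ for $\Sp_c$, and $N=2n$ otherwise. Write $\simil$ for $e_0^\vee$ regarded as a character of $\widehat{G}$. Then
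\begin{equation}\label{eq:r}
r_G\cong r_G^\vee\otimes\simil,\qquad \det r_G=\simil^n.
\end{equation}

For $k\geq1$ let $H=\mathcal{G}_{c+2k}$, and let $P<H$ be the standard parabolic subgroup with Levi part $M=\GL_k\times\mathcal{G}_c$. The cocharacters of the factor $\GL_k$ are spanned by $e_1^\vee,\ldots,e_k^\vee$. If $G$ is not a torus, that is, $G\neq\SO_2,\GSpin_2$, then $P$ is maximal. Listing the coroots of the roots in $U_P$, we see that $\widehat{M}$ acts on the Lie algebra of the dual unipotent radical by
\begin{equation}\label{eq:adjoint}
(\mathrm{St}_k\otimes r_G^\vee)\oplus(\varrho_c\otimes\simil^{-1}).
\end{equation}
Here $\mathrm{St}_k$ is the standard representation of $\GL_k(\C)$, and $\varrho_c$ is its exterior square $\wedge^2$ for even $c$ and its symmetric square $\vee^2$ for odd $c$.

We also use $H$ and $P$ when $\mathcal{G}_c=\GSpin_1$, and when $\mathcal{G}_c=\GSpin_0$ and $k\geq2$. We call these the Siegel cases. In them $P$ is again maximal, and the first summand of \eqref{eq:adjoint} is absent.

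\section{The Converse Theorem}\label{sec:converse}

Let $F$ be a number field. Cuspidal representations are always taken to be irreducible and automorphic. If $\tau$ is a representation of $\GL_k$ and $\eta$ is a character of $\GL_1$, local or global, $\eta\tau$ stands for $(\eta\circ\det)\otimes\tau$.

\begin{definition}\label{def:weak}
An irreducible automorphic representation $\Pi$ of $\GL_N(\A)$ is a weak functorial transfer of a cuspidal representation $\pi$ of $G(\A)$ if two conditions hold. At almost all finite places, $r_G$ carries the Satake parameter of $\pi_\nu$ to that of $\Pi_\nu$. At all infinite places, it carries the infinitesimal character of $\pi_\nu$ to that of $\Pi_\nu$.
\end{definition}

Given a nonempty finite set $S$ of finite places and a unitary Hecke character $\eta$, let $\mathscr{A}(S,\eta)$ consist of the representations $\eta\tau'$, where $\tau'$ is a unitary cuspidal representation of some $\GL_k(\A)$, $1\leq k<N$, unramified at the places of $S$. Factors of pairs of representations of general linear groups are those of \cite{JPSS} at the finite places, and those of the tensor product of the Langlands parameters at the infinite places. Global $L$-functions include the infinite places.

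\begin{theorem}[{\cite{CPS}, \cite[\S~2]{CKPS01}}]\label{thm:converse}
Let $\Pi=\otimes'_\nu\Pi_\nu$ be an irreducible admissible representation of $\GL_N(\A)$ with central character trivial on $F^*$, whose Euler product $L(s,\Pi)$ converges absolutely in a right half plane. Suppose that for every $\tau\in\mathscr{A}(S,\eta)$ the functions $L(s,\Pi\times\tau)$ and $L(s,\Pi^\vee\times\tau^\vee)$ are entire, are bounded in vertical strips, and satisfy
\[
L(s,\Pi\times\tau)=\epsilon(s,\Pi\times\tau)L(1-s,\Pi^\vee\times\tau^\vee).
\]
Then some irreducible automorphic representation of $\GL_N(\A)$ has the component $\Pi_\nu$ at every $\nu\notin S$.
\end{theorem}

We will take $\Pi_\nu$ to be the local transfer of $\pi_\nu$ outside $S$, and $\eta$ highly ramified at $S$, as in \cite{CKPS01,CFK24}. The twist by $\eta$ makes the $L$-factors at $S$ trivial, matches the $\epsilon$-factors there, and provides the hypothesis \eqref{eq:nsd}. Theorem~\ref{thm:hol} then excludes poles in $\Real(s)\geq1/2$, and the functional equation excludes the rest. The details are in \S~\ref{sec:construct}.

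\section{Local theory}\label{sec:local}

In \S\S~\ref{sec:notation}--\ref{sec:operators} we collect known facts. The local result of the paper, Theorem~\ref{thm:local}, is proved in \S~\ref{sec:nonvanishing}. It does not depend on \S~\ref{sec:factors}.

\subsection{Notation}\label{sec:notation}
Here $F$ is a local field of characteristic $0$, $\psi$ is a nontrivial additive character of $F$, and groups are identified with their $F$-points. Representations are smooth and admissible, and over archimedean fields they are Fr\'echet of moderate growth. The set of irreducible ones is denoted $\Irr(\cdot)$. Tempered representations are irreducible and unitary. Normalized induction from $Q$ is denoted $I_Q$, or $\times$ and $\rtimes$ for standard parabolic subgroups of $\GL_k$ and $\mathcal{G}_c$.

A unitary generic $\tau\in\Irr(\GL_k)$ has the form
\begin{equation}\label{eq:tau}
\tau=\absdet^{b_1}\tau_1\times\ldots\times\absdet^{b_m}\tau_m,\qquad \tfrac12>b_1>\ldots>b_m>-\tfrac12,
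\end{equation}
with tempered $\tau_i$ (\cite{T,V}). For irreducible representations $\rho,\rho'$ of general linear groups put
\[
\mu(s,\rho,\rho')=\frac{L(s,\rho\times{\rho'}^\vee)}{L(s+1,\rho\times{\rho'}^\vee)}.
\]
The factor $L(s,\rho\times\rho')$ has no zeros. It is the product of the factors of the pairs of essentially tempered representations in the Langlands data of $\rho$ and $\rho'$. For tempered $\rho,\rho'$ it has no poles in $\Real(s)>0$. See \cite[\S\S~8--9]{JPSS}; over archimedean fields these facts are read off from the parameters. In particular,
\begin{equation}\label{eq:tempered}
\text{$\mu(s,\rho,\rho')$ is holomorphic and nonzero in $\Real(s)>0$ if $\rho,\rho'$ are tempered.}
\end{equation}

\subsection{Functorial transfer}\label{sec:transfer}
Let $\pi\in\Irr(G)$, and suppose that $F$ is archimedean or $\pi$ is unramified. Then $\pi$ has a Langlands parameter (\cite{L89,Bo}). Its composite with $r_G$ is the parameter of a representation $\transfer(\pi)\in\Irr(\GL_N)$. By \eqref{eq:r},
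\begin{equation}\label{eq:selfdual}
\transfer(\pi)\cong\chi_\pi\transfer(\pi)^\vee,\qquad\text{and the central character of $\transfer(\pi)$ is $\chi_\pi^n$.}
\end{equation}
Over archimedean fields the infinitesimal character is read off from the restriction of the parameter to $\C^*$. Hence $r_G$ carries that of $\pi$ to that of $\transfer(\pi)$.

\subsection{\texorpdfstring{$\gamma$-, $L$- and $\epsilon$-factors}{Gamma-, L- and epsilon-factors}}\label{sec:factors}
For $\pi\in\Irr(G)$ and generic $\tau\in\Irr(\GL_k)$, local factors are defined in \cite[\S~4, \S~7]{CFK22}. Like the Rankin--Selberg factors, they satisfy
\begin{equation}\label{eq:gamma}
\gamma(s,\pi\times\tau,\psi)=\epsilon(s,\pi\times\tau,\psi)\frac{L(1-s,\pi^\vee\times\tau^\vee)}{L(s,\pi\times\tau)}.
\end{equation}
We do not need their construction.

\begin{theorem}[{\cite[Theorem~4.2, Lemmas~7.1 and 7.3]{CFK22}}]\label{thm:factors}
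Let $\pi\in\Irr(G)$.
\begin{enumerate}[leftmargin=*]
\item\label{it:good} If $F$ is archimedean or $\pi$ is unramified, then for every generic $\tau\in\Irr(\GL_k)$ the pairs $\pi\times\tau$ and $\transfer(\pi)\times\tau$ have the same $\gamma$-, $L$- and $\epsilon$-factors.
\item\label{it:stable} Let $F$ be non-archimedean and let $\Pi\in\Irr(\GL_N)$ be generic with central character $\chi_\pi^n$. Let $\eta$ be a character of $F^*$ whose conductor is large enough in terms of $\pi$ and $\Pi$. Then for every unramified generic $\tau\in\Irr(\GL_k)$ the pairs $\pi\times\eta\tau$ and $\Pi\times\eta\tau$ have the same $\gamma$- and $\epsilon$-factors, and both $L$-factors are $1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\GSpin_c$, the statement of \cite[Lemma~7.3]{CFK22} also asks that $\Pi$ be unramified. This is superfluous, as pointed out in \cite[Remark~3.11]{CFK24}. Indeed, the multiplicativity of the $\gamma$-factor \cite[Theorem~4.2]{CFK22} reduces \eqref{it:stable} to $k=1$. By stability (\cite{RS}, \cite[Theorem~1.1]{Wagh}) one may then replace $\pi$ by a quotient of a principal series with the same $\chi_\pi$. The $\gamma$-factor becomes $\prod_{i=1}^N\gamma(s,\chi_i\eta,\psi)$ with $\prod_i\chi_i=\chi_\pi^n$, which equals $\gamma(s,\Pi\times\eta,\psi)$ by \cite{JS85}. For the same reason the $\gamma$-factors of the twisted Langlands data of $\pi$ are monomials, so the $L$-factor, which is defined by their zeros, is $1$.
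\end{remark}

\subsection{Intertwining operators}\label{sec:operators}
We refer to \cite[\S~1]{A89}, \cite[\S~IV]{W} and \cite[Ch.~10]{Wal} for the following. Let $Q,Q'$ be parabolic subgroups of a split reductive group with $M_Q=M_{Q'}$. Let $\delta$ be a representation of $M_Q$ of finite length, and let $\chi$ be a product of complex powers of absolute values of rational characters of $M_Q$. The standard operator from $I_Q(\delta\otimes\chi)$ to $I_{Q'}(\delta\otimes\chi)$ is
\[
J_{Q'|Q}(\delta\otimes\chi)f(h)=\int_{U_{Q'}\cap U_Q^-}f(uh)\,du.
\]
It converges when $\Real(\chi)$ is sufficiently positive on the coroots of the roots in $U_Q\cap U_{Q'}^-$, and it continues meromorphically in $\chi$. If $\delta$ is tempered, it is holomorphic wherever $\Real(\chi)$ is positive on these coroots. These operators are functorial in $\delta$ and compatible with induction in stages. With compatible measures,
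\begin{equation}\label{eq:product}
J_{Q''|Q}=J_{Q''|Q'}J_{Q'|Q}\qquad\text{if }U_Q\cap U_{Q''}\subset U_{Q'}.
\end{equation}
For $Q''=Q^-$ this condition holds for every $Q'$.

Fix a maximal compact subgroup $K$ in good position relative to the torus. We realize induced representations on $K$-finite functions on $K$, so that their spaces do not depend on $\chi$. On each $K$-isotypic subspace an operator is then a finite matrix of meromorphic functions. We call the entries its \emph{coefficients}. A family of operators depending on $s\in\C$ is \emph{holomorphic} at $s_0$ if all its coefficients are. It \emph{vanishes} at $s_0$ if all its coefficients are holomorphic and zero there. Thus a family does not vanish at $s_0$ exactly when it has a nonzero coefficient $j(s)$ such that $1/j(s)$ is holomorphic at $s_0$. Poles are allowed.

\begin{lemma}\label{lem:cell}
Let $\delta_s=\delta\otimes|\xi|^s$ for a rational character $\xi$ of $M_Q$, and suppose that this line is not contained in the polar set of $J_{Q'|Q}$. Then $J_{Q'|Q}(\delta_s)$ does not vanish at any $s_0\in\C$.
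\end{lemma}
\begin{proof}
This is the usual open cell argument. Choose a vector $x\neq0$ in the space of $\delta$, and $\phi\in C_c^\infty(U_Q^-)$ with nonzero integral over $U_{Q'}\cap U_Q^-$. Let $f\in I_Q(\delta_{s_0})$ be supported in $QU_Q^-$, with $f(u)=\phi(u)x$ for $u\in U_Q^-$. Let $f_\chi\in I_Q(\delta\otimes\chi)$ agree with $f$ on $K$. Its support is independent of $\chi$. Hence $J_{Q'|Q}(\delta\otimes\chi)f_\chi(1)$ is given by an integral over a fixed compact set, first in the domain of convergence and then for all $\chi$. Its value at $\chi=|\xi|^{s_0}$ is a nonzero multiple of $x$.

If $F$ is non-archimedean this proves the lemma. Otherwise $f$ is only smooth. But the terms of the Laurent expansion of $J_{Q'|Q}(\delta_s)$ at $s_0$ are continuous operators on smooth vectors \cite[\S~10.1]{Wal}, and $K$-finite vectors are dense. So vanishing on $K$-finite vectors would imply vanishing on $f$.
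\end{proof}

Let $\rho$ and $\rho'$ be tempered representations of $\GL_r$ and $\GL_{r'}$. Let $A(z,\rho,\rho')$ be the standard operator for $\absdet^z\rho\otimes\rho'$, from the upper to the lower block triangular subgroup of $\GL_{r+r'}$.

\begin{lemma}\label{lem:GL}
The operator $A(z,\rho,\rho')$ is invertible as a meromorphic family, and
$\mu(z,\rho,\rho')A(z,\rho,\rho')^{-1}$ is holomorphic in $\Real(z)\leq0$.
\end{lemma}
\begin{proof}
We use Shahidi's normalization for general linear groups (\cite{Sh84}; see \cite[\S~I.1]{MW89}, or \cite[Theorem~2.1, \S\S~3--4]{A89}). For suitable measures, the operator
\[
\epsilon(z,\rho\times{\rho'}^\vee,\psi)\,\mu(z,\rho,\rho')^{-1}A(z,\rho,\rho')
\]
is holomorphic and unitary on $\Real(z)=0$. Its inverse is the normalized operator in the opposite direction, which is, up to a twist and a permutation of the blocks, the one attached to $(-z,\rho',\rho)$. The latter is holomorphic on $\Real(z)=0$, and also in $\Real(-z)>0$ by temperedness and \eqref{eq:tempered}. The $\epsilon$-factors have neither zeros nor poles, and the lemma follows.
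\end{proof}

\subsection{The zeros of the normalized operator}\label{sec:nonvanishing}
For $\pi\in\Irr(\mathcal{G}_c)$ and $\tau\in\Irr(\GL_k)$, with $P<H$ as in \S~\ref{sec:groups}, put
\[
J(s,\tau,\pi)=J_{P^-|P}(\absdet^s\tau\otimes\pi).
\]

\begin{theorem}\label{thm:local}
Assume that $G$ is not a torus. Let $\pi\in\Irr(G)$ with $\chi_\pi$ unitary, and suppose that $F$ is archimedean or $\pi$ is unramified. Let $\tau\in\Irr(\GL_k)$ be unitary and generic. Then
\[
R(s)=\mu(s,\tau,\transfer(\pi))^{-1}J(s,\tau,\pi)
\]
does not vanish at any $s_0$ with $\Real(s_0)\geq1/2$.
\end{theorem}

We will multiply $R(s)$ on both sides by families which are holomorphic at $s_0$, and obtain an unnormalized operator, to which Lemma~\ref{lem:cell} applies.

\begin{proof}
\underline{Step 1: Langlands data}. Write $\tau$ as in \eqref{eq:tau}. Since $\chi_\pi$ is unitary, the exponent of $\pi$ in the Langlands classification \cite[IV.4, XI.2]{BW} is a dominant real combination of $e_1,\ldots,e_n$. Its coordinates are nonnegative, except perhaps the last one when $G=\SO_{2n}$ or $\GSpin_{2n}$. In that case we may change the sign of this coordinate by the automorphism of $H$ which exchanges the last two simple roots. This automorphism preserves $P$ and does not change $\tau$, $\chi_\pi$ or $\transfer(\pi)$. So we may assume that $\pi$ is the Langlands quotient of
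\[
\absdet^{a_1}\sigma_1\times\ldots\times\absdet^{a_d}\sigma_d\rtimes\pi_0,\qquad a_1>\ldots>a_d>0,\quad d\geq0,
\]
where the $\sigma_j$ are tempered representations of general linear groups of total size $l$, and $\pi_0\in\Irr(\mathcal{G}_{c-2l})$ is tempered. If $\pi$ is unramified, so are these data.

The parameter of $\pi$ is the image of the parameter of the inducing representation, and the parameter of $\pi_0$ is bounded. Hence the Langlands data of $\transfer(\pi)$ consist of the representations $\absdet^{a_j}\sigma_j$, a tempered representation $\Pi_0$ of $\GL_{N-2l}$ (omitted if $N=2l$), and the representations $\absdet^{-a_j}\chi_\pi\sigma_j^\vee$. Therefore
\begin{equation}\label{eq:mu}
\mu(s,\tau,\transfer(\pi))=\prod_i\mu(s+b_i,\tau_i,\Pi_0)\prod_{i,j}\mu(s+b_i+a_j,\tau_i,\chi_\pi\sigma_j^\vee)\,\mu(s+b_i-a_j,\tau_i,\sigma_j).
\end{equation}
Define
\[
D=\{(i,j):\Real(s_0)+b_i\leq a_j\},\qquad \mu_D(s)=\prod_{(i,j)\in D}\mu(s+b_i-a_j,\tau_i,\sigma_j).
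\]
We have $\Real(s_0)+b_i>0$ for all $i$. So at $s=s_0$, every factor of \eqref{eq:mu} outside $\mu_D$ is evaluated at a point with positive real part. By \eqref{eq:tempered}, the function
\[
h(s)=\mu(s,\tau,\transfer(\pi))/\mu_D(s)
\]
is holomorphic at $s_0$.

\underline{Step 2: The standard module}. Let $Q\subset P$ be the standard parabolic subgroup of $H$ whose Levi part carries the representation
\[
\delta_s=\absdet^{s+b_1}\tau_1\otimes\ldots\otimes\absdet^{s+b_m}\tau_m\otimes\absdet^{a_1}\sigma_1\otimes\ldots\otimes\absdet^{a_d}\sigma_d\otimes\pi_0.
\]
For $\Real(s)\gg0$ the exponent of $\delta_s$ is strictly dominant for $Q$. Hence for any $Q'$ with Levi part $M_Q$, the operators $J_{Q'|Q}$ and $J_{Q^-|Q'}$ are holomorphic at such points, and they restrict to meromorphic families on the line $\delta_s$.

By the Langlands classification for $M$, the image of $J_{Q^-\cap M|Q\cap M}(\delta_0)$ is $\tau\otimes\pi$. Write this operator as $\iota\circ p$, where $p$ maps onto $\tau\otimes\pi$ and $\iota$ is injective. Twisting by the character $|\det|^s$ of the factor $\GL_k$ of $M$ changes neither $p$ nor $\iota$. Put $Q_1=(Q^-\cap M)U_P$. Under induction in stages, $J_{Q_1|Q}(\delta_s)$ becomes $I_P(\iota)I_P(p)$, and $J_{Q^-|Q_1}(\delta_s)$ becomes the operator $J_{P^-|P}$ for the representation $I_{Q^-\cap M}(\delta_s)$ of $M$. By \eqref{eq:product} and functoriality with respect to $\iota$,
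\begin{equation}\label{eq:standard}
J_{Q^-|Q}(\delta_s)=I_{P^-}(\iota)\,J(s,\tau,\pi)\,I_P(p).
\end{equation}
The two outer maps do not depend on $s$.

\underline{Step 3: Reordering the blocks}. Give the block of $\tau_i$ the weight $\Real(s_0)+b_i$, and the block of $\sigma_j$ the weight $a_j$. Arrange these $m+d$ blocks by decreasing weight, putting $\sigma_j$ before $\tau_i$ in case of a tie. This order defines a parabolic subgroup $Q'$ with Levi part $M_Q$, inside the standard parabolic subgroup of $H$ with Levi part $\GL_{k+l}\times\mathcal{G}_{c-2l}$.

The pairs of blocks which $Q$ and $Q'$ order differently are exactly the pairs $(\tau_i,\sigma_j)$ with $(i,j)\in D$. So one passes from $Q$ to $Q'$ by exchanges of adjacent blocks, one for each element of $D$. By \eqref{eq:product}, $J_{Q'|Q}(\delta_s)$ is a product of operators induced from twists of $A(s+b_i-a_j,\tau_i,\sigma_j)$, each $(i,j)\in D$ occurring once. For these pairs $\Real(s_0+b_i-a_j)\leq0$. By Lemma~\ref{lem:GL}, the family
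\[
B(s)=\mu_D(s)J_{Q'|Q}(\delta_s)^{-1}
\]
is holomorphic at $s_0$.

Now \eqref{eq:product} and \eqref{eq:standard} give
\[
J_{Q^-|Q'}(\delta_s)=\mu_D(s)^{-1}J_{Q^-|Q}(\delta_s)B(s)=h(s)\,I_{P^-}(\iota)\,R(s)\,I_P(p)\,B(s).
\]
On the right, every factor other than $R(s)$ is holomorphic at $s_0$. If $R(s)$ vanished at $s_0$, then so would $J_{Q^-|Q'}(\delta_s)$, contrary to Lemma~\ref{lem:cell}.
\end{proof}

\section{Global theory}\label{sec:global}

We first recall what the theory of Eisenstein series says about the constant term. We then combine this with Theorem~\ref{thm:local} to prove Theorem~\ref{thm:hol}, and finally construct the transfer.

\subsection{Notation}
From now on $F$ is a number field and $\psi=\otimes_\nu\psi_\nu$ is a nontrivial character of $F\backslash\A$. A set of places written as a superscript means that the Euler factors at these places are omitted. The local components of a unitary cuspidal representation of $\GL_k(\A)$ are unitary and generic. The Satake parameters of a unitary cuspidal representation are bounded by a fixed power of the residual cardinality, so all Euler products below converge absolutely in a right half plane (\cite{L71}, \cite[\S~13]{Bo}).

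\subsection{The Eisenstein series}
Suppose that $\mathcal{G}_c=G$ is not a torus, or that we are in one of the Siegel cases. Let $\pi$ and $\tau$ be unitary cuspidal representations of $\mathcal{G}_c(\A)$ and $\GL_k(\A)$. The constant terms of the Eisenstein series on $H(\A)$ induced from $\absdet^s\tau\otimes\pi$ are given by the identity and, up to translation by a Weyl element, by the operator
\[
J(s)f(h)=\int_{U_P^-(\A)}f(uh)\,du.
\]
For $\Real(s)\gg0$ this is the tensor product of the operators $J(s,\tau_\nu,\pi_\nu)$. We need the following theorem of Langlands, which holds for any maximal parabolic subgroup and any unitary cuspidal inducing representation.

\begin{theorem}[{\cite{L76}, \cite[IV.1.8, IV.3.12]{MW95}; see also \cite[\S~2]{Kim}}]\label{thm:langlands}
The operator $J(s)$ continues meromorphically to $\C$. If it has a pole in $\Real(s)>0$, then there are $t\in\R$ and $w\in H(F)$ normalizing $M$ such that $wPw^{-1}=P^-$ and $w(\tau\otimes\pi)\cong\absdet^{it}\tau\otimes\pi$.
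\end{theorem}

Let $S'$ be a finite set of places which contains the infinite ones and those where $\pi$ or $\tau$ is ramified. Put
\[
\mu^{S'}(s)=\prod_{\nu\notin S'}\mu(s,\tau_\nu,\transfer(\pi_\nu)),
\]
with the convention that $\mu^{S'}(s)=1$ in the Siegel cases.

\begin{proposition}\label{prop:constant}
Assume \eqref{eq:nsd}. For each $\nu\in S'$ let $j_\nu(s)$ be a coefficient of $J(s,\tau_\nu,\pi_\nu)$. Then
\begin{equation}\label{eq:constant}
\mu^{S'}(s)\,\frac{L^{S'}(2s,\tau,\varrho_c\otimes\chi_\pi^{-1})}{L^{S'}(2s+1,\tau,\varrho_c\otimes\chi_\pi^{-1})}\,\prod_{\nu\in S'}j_\nu(s)
\end{equation}
continues meromorphically to $\C$ and is holomorphic in $\Real(s)>0$.
\end{proposition}
\begin{proof}
By the Gindikin--Karpelevich formula \cite{L71} and \eqref{eq:adjoint}, the function \eqref{eq:constant} is, up to a constant depending on measures, a coefficient of $J(s)$ between vectors which are spherical outside $S'$.

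Suppose that $w$ and $t$ are as in Theorem~\ref{thm:langlands}. After multiplying $w$ by an element of $M(F)$, we may assume that it normalizes the torus and sends $e_i^\vee$ to $e_0^\vee-e_{k+1-i}^\vee$ for $1\leq i\leq k$. The $\GL_k$-component of $w(\tau\otimes\pi)$ is then $\chi_\pi\tau^\vee$. So $\chi_\pi\tau^\vee\cong\absdet^{it}\tau$, which \eqref{eq:nsd} forbids. Hence $J(s)$ is holomorphic in $\Real(s)>0$.
\end{proof}

\subsection{The \texorpdfstring{$L$}{L}-functions}
We use the following observation twice. Let $\Lambda(s)$ be holomorphic for $\Real(s)\gg0$, and suppose that $g(s)=\Lambda(s)/\Lambda(s+1)$ continues meromorphically to $\C$. Then so does $\Lambda(s)$, and it is holomorphic in any right half plane, open or closed, in which $g(s)$ is. This follows from
\begin{equation}\label{eq:shift}
\Lambda(s)=g(s)g(s+1)\cdots g(s+r-1)\Lambda(s+r),\qquad r\gg0.
\end{equation}

We first deal with the middle factor of \eqref{eq:constant}. The next lemma is well known (cf.\ \cite{Kim} and \cite[\S~2]{KS}).

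\begin{lemma}\label{lem:square}
Let $\tau$ be a unitary cuspidal representation of $\GL_k(\A)$ and $\theta$ a unitary Hecke character, both unramified outside $S'$. Suppose that $\absdet^{it}\tau\not\cong\theta\tau^\vee$ for all $t\in\R$. Then $L^{S'}(z,\tau,\wedge^2\otimes\theta^{-1})$ and $L^{S'}(z,\tau,\vee^2\otimes\theta^{-1})$ are meromorphic on $\C$, and have neither poles nor zeros in $\Real(z)\geq1$.
\end{lemma}
\begin{proof}
Let $\Lambda_c(z)=L^{S'}(z,\tau,\varrho_c\otimes\theta^{-1})$ for $c=0,1$. If $k=1$ then $\Lambda_0=1$. In all other cases apply Proposition~\ref{prop:constant} to $\mathcal{G}_c=\GSpin_c=\GL_1$ and $\pi=\theta$. By Lemma~\ref{lem:cell} we can choose the $j_\nu$ so that each $1/j_\nu$ is holomorphic at any prescribed point. Thus $\Lambda_c(z)/\Lambda_c(z+1)$ is meromorphic on $\C$ and holomorphic in $\Real(z)>0$. By \eqref{eq:shift}, so is $\Lambda_c(z)$. Finally,
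\[
\Lambda_0(z)\Lambda_1(z)=L^{S'}(z,\tau\times\theta^{-1}\tau)
\]
has no zeros in $\Real(z)\geq1$, by \cite[Theorem~5.3]{JS81} and \cite[Theorem~5.2]{Sh81}. Both factors are holomorphic there, so neither can vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
Let $\Lambda(s)$ be the Euler product in the theorem. Choose $S'\supset S$ as above and fix $s_0$ with $\Real(s_0)\geq1/2$. For $\nu\in S'$ and a coefficient $j_\nu$ of $J(s,\tau_\nu,\pi_\nu)$, put
\[
j_\nu^*(s)=\begin{cases}j_\nu(s)&\nu\in S,\\ \mu(s,\tau_\nu,\transfer(\pi_\nu))^{-1}j_\nu(s)&\nu\in S'-S.\end{cases}
\]
We can choose $j_\nu$ so that $1/j_\nu^*$ is holomorphic at $s_0$: for $\nu\in S$ by Lemma~\ref{lem:cell}, and for $\nu\in S'-S$ by Theorem~\ref{thm:local}. Let $C(s)$ be the function \eqref{eq:constant} for this choice. Then
\[
\frac{\Lambda(s)}{\Lambda(s+1)}=C(s)\cdot\frac{L^{S'}(2s+1,\tau,\varrho_c\otimes\chi_\pi^{-1})}{L^{S'}(2s,\tau,\varrho_c\otimes\chi_\pi^{-1})}\cdot\prod_{\nu\in S'}\frac1{j_\nu^*(s)}.
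\]
The three factors on the right are meromorphic on $\C$ and holomorphic at $s_0$. This holds for the first by Proposition~\ref{prop:constant}, for the second by Lemma~\ref{lem:square} with $\theta=\chi_\pi$, and for the third by construction. Since $s_0$ was arbitrary, $\Lambda(s)/\Lambda(s+1)$ is holomorphic in $\Real(s)\geq1/2$. Now apply \eqref{eq:shift}.
\end{proof}

\subsection{Constructing a weak functorial transfer}\label{sec:construct}
For cuspidal representations $\pi$ of $G(\A)$ and $\tau$ of $\GL_k(\A)$, let $L(s,\pi\times\tau)$ and $\epsilon(s,\pi\times\tau)$ be the products over all places of the factors of \S~\ref{sec:factors}.

\begin{theorem}[{\cite[Theorem~8.3, Corollary~8.5]{CFK22}}]\label{thm:fe}
The function $L(s,\pi\times\tau)$ is meromorphic on $\C$, and
\[
L(s,\pi\times\tau)=\epsilon(s,\pi\times\tau)L(1-s,\pi^\vee\times\tau^\vee).
\]
If the two $L$-functions in this equation are entire, both are bounded in vertical strips.
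\end{theorem}

The remaining argument is the standard one of \cite{CKPS01,CKPS04}, also followed in \cite{CFK24}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is $\SO_2$ or $\GSpin_2$, then $\pi$ is a character. Composing it with the two weights of $r_G$ gives two Hecke characters, and their isobaric sum is the required transfer. If $G$ is $\SO_3=\PGL_2$ or $\GSpin_3=\GL_2$, then $\pi$ is its own transfer. So assume $N\geq3$; in particular $G$ is not a torus.

We may also assume that $\pi$ is unitary. This is automatic unless $G=\GSpin_c$. In that case $|\Upsilon|^x\pi$ is unitary for some $x\in\R$. Since $\Upsilon$ pairs to $1$ with every weight of $r_G$, this twist changes all the local transfers by $|\det|^x$.

Choose a nonempty finite set $S$ of finite places containing those where $\pi$ is ramified. Define $\Pi=\otimes'_\nu\Pi_\nu$ by
\[
\Pi_\nu=\begin{cases}\transfer(\pi_\nu)&\nu\notin S,\\ \chi_{\pi_\nu}^n\times1\times\ldots\times1&\nu\in S.\end{cases}
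\]
For $\nu\in S$ this is a unitary principal series of $\GL_N(F_\nu)$, so it is irreducible and generic. By \eqref{eq:selfdual} the central character of $\Pi$ is the Hecke character $\chi_\pi^n$. The Euler product $L(s,\Pi)$ converges absolutely in a right half plane.

Choose a unitary Hecke character $\eta$ which is so ramified at each $\nu\in S$ that Theorem~\ref{thm:factors}~\eqref{it:stable} applies to $(\pi_\nu,\Pi_\nu,\eta_\nu)$ and to $(\pi_\nu^\vee,\Pi_\nu^\vee,\eta_\nu^{-1})$, and that $\eta_\nu^2\chi_{\pi_\nu}$ is ramified. Such an $\eta$ exists because the compact group $\prod_{\nu\in S}\mathcal{O}_\nu^*$ of local units embeds in $F^*\backslash\A^*$, so that all its characters extend. Let $\tau\in\mathscr{A}(S,\eta)$.

By Theorem~\ref{thm:factors}, the pairs $\pi_\nu\times\tau_\nu$ and $\Pi_\nu\times\tau_\nu$ have the same $\gamma$-, $L$- and $\epsilon$-factors at every place. By \eqref{eq:gamma}, the contragredient pairs have the same $L$-factors as well. Hence Theorem~\ref{thm:fe} holds for this $\tau$ with $\Pi$ in place of $\pi$. To apply Theorem~\ref{thm:converse}, we only have to show that $L(s,\Pi\times\tau)$ and $L(s,\Pi^\vee\times\tau^\vee)$ are entire.

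Their factors at $S$ are $1$. So by \eqref{eq:selfdual},
\begin{align*}
L(s,\Pi\times\tau)&=\prod_{\nu\notin S}L(s,\chi_{\pi_\nu}\tau_\nu\times\transfer(\pi_\nu)^\vee),\\
L(s,\Pi^\vee\times\tau^\vee)&=\prod_{\nu\notin S}L(s,\tau_\nu^\vee\times\transfer(\pi_\nu)^\vee).
\end{align*}
Take $\nu\in S$ and $t\in\R$. The supercuspidal supports of $\absdet^{it}\chi_{\pi_\nu}\tau_\nu$ and $\tau_\nu^\vee$ consist of characters which agree on $\mathcal{O}_\nu^*$ with $\chi_{\pi_\nu}\eta_\nu$ and with $\eta_\nu^{-1}$, respectively. These restrictions differ, so $\absdet^{it}\chi_\pi\tau\not\cong\tau^\vee$. This is condition \eqref{eq:nsd} both for $\chi_\pi\tau$ and for $\tau^\vee$. By Theorem~\ref{thm:hol}, the two $L$-functions are holomorphic in $\Real(s)\geq1/2$. Since $\epsilon(s,\Pi\times\tau)$ has neither zeros nor poles, the functional equation shows that they are also holomorphic in $\Real(s)\leq1/2$.

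Theorem~\ref{thm:converse} now gives an irreducible automorphic representation of $\GL_N(\A)$ whose component is $\transfer(\pi_\nu)$ at every $\nu\notin S$, including all infinite places. By \S~\ref{sec:transfer} it satisfies both conditions of Definition~\ref{def:weak}.
\end{proof}

\end{document}
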